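\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Ar}{\mathscr{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\ve}[1]{\boldsymbol{#1}}

\begin{document}

\title[Dini derivatives of typical continuous functions]
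{A complete description of the Dini derivatives of typical continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Preiss and Saito determined all typical properties of the set of points
that are not knot points of a continuous function.
We determine all typical properties of the Dini derivatives themselves,
jointly with the approximate Dini derivatives.
There is an explicit map $\Phi$ such that these eight derivatives of a typical
continuous function have a given property if and only if
$\Phi\circ h$ has it for a typical increasing homeomorphism $h$ of the interval.
In particular, they are unique up to a change of variable.
The proof is a back-and-forth construction inside the Banach-Mazur game.
\end{abstract}

\maketitle

\section{Introduction}
The theorem of Banach~\cite{Banach} and Mazurkiewicz~\cite{Mazurkiewicz}
on nowhere differentiable functions raised the problem of describing
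how the difference quotients of most continuous functions behave.
The answer depends on the point at which they are taken:
Saks~\cite{Saks} found, for instance, that most functions
have an infinite one-sided derivative at uncountably many points.
In this paper we describe the upper and lower limits of the quotients
at all points simultaneously. We first fix the terminology.

Let $I=[0,1]$ and $J=(0,1)$, and give the space $C(I)$ of real continuous
functions on $I$ the supremum norm.
A subset of a completely metrisable space is \emph{residual}
if it contains a dense $G_\delta$ set.

\begin{definition}
 A property holds for a \emph{typical} element of a completely metrisable space
 if the elements having it form a residual set.
\end{definition}

Write $S_f(t,u)=\bigl(f(t+u)-f(t)\bigr)/u$ for $u\ne0$,
where $f$ is extended to $\R$ by the constants $f(0)$ and $f(1)$.

\begin{definition}
 For $f\in C(I)$ and $t\in J$, the \emph{Dini derivatives} are
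 \[
  D^{\pm}f(t)=\limsup_{u\downarrow0}S_f(t,\pm u),\qquad
  D_{\pm}f(t)=\liminf_{u\downarrow0}S_f(t,\pm u).
 \]
 The \emph{approximate Dini derivatives} are
 \[
  A^{\pm}f(t)=\inf\bigl\{c\in\R\bigm|
  \text{$\{u>0\mid S_f(t,\pm u)>c\}$ has density $0$ at $0$}\bigr\},
 \]
 where $\inf\emptyset=\infty$, and $A_{\pm}f(t)=-A^{\pm}(-f)(t)$.
\end{definition}

A \emph{knot point} of $f$ is a point where both upper Dini derivatives are $\infty$
and both lower ones are $-\infty$; at $0$ and $1$ only the available side is considered.
Let $N(f)$ be the set of the remaining points of $I$.
Replacing $D$ by $A$, we obtain \emph{approximate knot points};
let $N_{\mathrm{ap}}(f)$ be the set of the remaining points of $J$.

Jarn\'{\i}k~\cite{Jarnik33,Jarnik34} showed that $N(f)$ and $N_{\mathrm{ap}}(f)$
are null sets for a typical $f$, and found relations that the derivatives
satisfy at every point. His work was continued in two directions.
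The first concerns the \emph{values} of the derivatives:
Preiss and Zaj\'{\i}\v{c}ek~\cite{PZ} proved that there are no pointwise relations
between the Dini derivatives beyond the classical ones,
and obtained an analogous result for the approximate Dini derivatives.
The second concerns the \emph{location} of the exceptional points.
Zaj\'{\i}\v{c}ek~\cite{Zajicek89} established strong porosity properties of $N(f)$,
and Preiss and Zaj\'{\i}\v{c}ek, in unpublished work announced in~\cite{Zajicek87},
identified the $\sigma$-ideals that typically contain it.
Preiss and Saito~\cite{PS} then determined every typical property of the set $N(f)$
(Theorem~\ref{theorem:PS} below).

The last result does not tell us which derivative is exceptional at a point of $N(f)$,
what its value is, or how the sets on which the various values are taken
lie relative to each other.
Our aim is to determine every typical property of the map that assigns to a point
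all eight derivatives (Theorem~\ref{theorem:main}).
This contains the results in both directions.

Section~2 states the main theorem and some consequences.
Section~3 contains the analysis of difference quotients.
In Section~4 we isolate the properties that the derivatives share with their model,
and reduce all our results to a key proposition,
which is proved in Section~5.

\begin{remark}
 The form of the key proposition and the use of the Banach-Mazur game
 are modelled on~\cite{PS}. So are two devices:
 confining an exceptional set to a neighbourhood of a prescribed finite set,
 and recovering an exceptional point after a perturbation as a point of maximum.
 Our key proposition is symmetric in the two spaces involved,
 so the zero-one law used in~\cite{PS} is not needed.
 We do not use the theorem of~\cite{PS}.
\end{remark}

\section{Statement of the main theorem}
\subsection{The model}
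We arrange the eight derivatives as $\DD f=(\hat Df,\check Df)\colon J\to[-\infty,\infty]^8$, where
\[
 \hat Df=(D_-f,A_-f,A^+f,D^+f),\qquad
 \check Df=(D_+f,A_+f,A^-f,D^-f).
\]
Put $\kappa_0=(-\infty,-\infty,\infty,\infty)$ and $\kappa=(\kappa_0,\kappa_0)$.
Thus $\DD f=\kappa$ exactly at the approximate knot points.
We write $\N=\{1,2,\dots\}$.

\begin{definition}\label{definition:rho}
 A \emph{label} is an eventually constant sequence $q\colon\N\to\Q$,
 and $\Lambda$ is the countable discrete space of labels.
 For $\ve q=(q_n)\in\Lambda^{\N}$, define a quadruple $R(\ve q)=(R_1,R_2,R_3,R_4)$ by
 \begin{align*}
  R_1&=\liminf_{n\to\infty}\min_k q_n(k),&
  R_2&=\inf_k\liminf_{n\to\infty}q_n(k),\\
  R_3&=\sup_k\limsup_{n\to\infty}q_n(k),&
  R_4&=\limsup_{n\to\infty}\max_k q_n(k),
 \end{align*}
 and set $\rho(1,\ve q)=\bigl(R(\ve q),\kappa_0\bigr)$ and
 $\rho(-1,\ve q)=\bigl(\kappa_0,R(\ve q)\bigr)$.
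\end{definition}

Clearly $R_1\le R_2\le R_3\le R_4$. The quadruple is unchanged if finitely many
terms of $\ve q$ are altered or deleted, or if each term is repeated finitely many times.

Fix an enumeration $\lambda_1,\lambda_2,\dots$ of $\Lambda$ without repetitions.
Give each integer $e\ge1$ the \emph{sign} $(-1)^e$ and the \emph{label}
$\lambda_{\lceil e/4\rceil}$; the integer $0$ has neither.
Every pair of a sign and a label belongs to exactly two integers.
Recall that each irrational $z\in I$ has a unique factorial expansion
\[
 z=\sum_{n=2}^{\infty}\frac{e_n(z)}{n!},\qquad e_n(z)\in\{0,\dots,n-1\}.
\]

\begin{definition}\label{definition:Phi}
 If $z\in I$ is irrational and its digits $e_n(z)$ have the same sign $\tau$
 for all large $n$, we set $\Phi(z)=\rho(\tau,\ve q)$,
 where $q_n$ is the label of $e_n(z)$ for all large $n$.
 At all other points of $I$ we set $\Phi(z)=\kappa$.
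\end{definition}

\subsection{Statement of the main theorem}
Let $\K$ be the space of closed subsets of $I$ with the Hausdorff metric,
the empty set being an isolated point.
The theorem that we shall strengthen can be stated as follows.

\begin{theorem}[\cite{PS}]\label{theorem:PS}
 Let $\Sc$ be any family of subsets of $I$. Then $N(f)\in\Sc$ for a typical $f\in C(I)$
 if and only if $\bigcup_{n=1}^\infty K_n\in\Sc$ for a typical $(K_n)\in\K^{\N}$.
\end{theorem}

Let $H$ be the Polish group of increasing homeomorphisms of $I$,
with the topology of uniform convergence.
Compositions such as $\Phi\circ h$ will be regarded as maps on $J$.

\begin{theorem}[Main Theorem]\label{theorem:main}
 For an arbitrary family $\Sc$ of maps from $J$ to $[-\infty,\infty]^8$,
 the following are equivalent:
 \begin{enumerate}
  \item $\DD f\in\Sc$ for a typical $f\in C(I)$;
  \item $\Phi\circ h\in\Sc$ for a typical $h\in H$.
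 \end{enumerate}
\end{theorem}

No definability or invariance is required of $\Sc$.
Taking $\Sc=\{\Phi\circ h\mid h\in H\}$ gives the first part of the next corollary.
The second holds because $h\mapsto h\circ h_0$ is a homeomorphism of $H$.

\begin{corollary}\label{cor:unique}
 \begin{enumerate}
  \item For a typical $f\in C(I)$ there is $h\in H$ with $\DD f=\Phi\circ h$.
   Hence, for any two functions $f$ and $g$ in a certain residual set,
   there is $h\in H$ such that $\DD g(t)=\DD f\bigl(h(t)\bigr)$ for every $t\in J$.
  \item For each $h_0\in H$, the maps $\DD f$ and $(\DD f)\circ h_0$
   have the same typical properties.
 \end{enumerate}
\end{corollary}

In Section~\ref{subsec:consequences} we deduce from the main theorem
both Theorem~\ref{theorem:PS} and the following.

\begin{corollary}\label{cor:values}
 A typical $f\in C(I)$ has the following properties.
 \begin{enumerate}
  \item The values of $\DD f$ are precisely the pairs $(\ve r,\kappa_0)$ and
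   $(\kappa_0,\ve r)$ with $-\infty\le r_1\le r_2\le r_3\le r_4\le\infty$.
   Each is taken at continuum many points of every interval.
  \item The set $N_{\mathrm{ap}}(f)$ is $F_{\sigma\delta\sigma}$
   but not $G_{\delta\sigma\delta}$.
 \end{enumerate}
\end{corollary}

Part (2) shows that Theorem~\ref{theorem:PS} becomes false
if $N(f)$ is replaced by $N_{\mathrm{ap}}(f)$.
Part (1) is a joint form of the two results of~\cite{PZ}.
That note announces further improvements, which we have not seen,
and we claim no priority for this part.

\section{Basic properties of difference quotients}
\begin{convention}
 For $E\subset X\times I$ and $x\in X$, we write $E(x)=\{t\mid(x,t)\in E\}$.
 Interiors of such sets are taken in $I$.
 Intervals are nondegenerate, and an open interval is a set $(a,b)\subset J$.
 Lebesgue measure is denoted by $\lvert\cdot\rvert$.
\end{convention}

We shall often use the following consequence of compactness,
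referred to as \emph{upper semicontinuity}:
if $E\subset X\times I$ and $F\subset I$ are closed, then
$\{x\in X\mid E(x)\cap F=\emptyset\}$ is open.

\subsection{Exceptional sets}
\begin{definition}
 For $m\in\N$ and $\tau,\epsilon\in\{1,-1\}$, let $E_m^{\tau,\epsilon}$ consist of all
 $(f,t)\in C(I)\times I$ such that $1/m\le t\le1-1/m$ and
 \[
  \bigl\lvert\{u\in(0,r)\mid\tau\bigl(f(t+\epsilon u)-f(t)\bigr)>mu\}\bigr\rvert\le r/4
  \quad\text{for all $r\in(0,1/m]$}.
 \]
 Set $E_m^\tau=E_m^{\tau,1}\cup E_m^{\tau,-1}$ and $E^\tau=\bigcup_mE_m^\tau$.
\end{definition}

The sets $E_m^{\tau,\epsilon}$ increase with $m$, and are closed by Fatou's lemma.
The definitions give, for $t\in J$,
\begin{equation}\label{eq:outside}
 t\notin E^{1}(f)\implies\hat Df(t)=\kappa_0,\qquad
 t\notin E^{-1}(f)\implies\check Df(t)=\kappa_0,
\end{equation}
and
\begin{equation}\label{eq:steep}
 \text{$f$ is affine with slope $\tau\epsilon(m+1)$ near $t$}
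 \implies t\notin E_m^{\tau,\epsilon}(f).
\end{equation}

The next lemma is a category argument of the classical kind; compare~\cite{Jarnik34}.

\begin{lemma}\label{lem:disjoint}
 For a typical $f$, the sets $E^1(f)$ and $E^{-1}(f)$ are disjoint
 and contain no rational number.
\end{lemma}

\begin{proof}
 For fixed $t$, the set of $f$ with $t\notin E_m^{\tau,\epsilon}(f)$ is open,
 and it is dense by \eqref{eq:steep}. This deals with the rationals.

 The set of $f$ with $E_m^1(f)\cap E_m^{-1}(f)=\emptyset$ is open
 by upper semicontinuity, so it remains to show that it is dense.
 Given $g\in C^1(I)$ and $\eta>0$, choose $r\in(0,1/m]$ with
 $(\lVert g'\rVert+m)r<\eta/6$.
 Put $w(t)=2\dist(t/r,\Z)$ and $f=g+\eta w$, and let $1/m\le t\le1-1/m$.
 Suppose that $w(t)\le1/2$. For either $\epsilon$,
 the set of $u\in(0,r)$ with $w(t+\epsilon u)>2/3$ has measure $r/3$, and on this set
 \[
  f(t+\epsilon u)-f(t)>\eta/6-\lVert g'\rVert r>mu.
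 \]
 Hence $t\notin E_m^1(f)$. In the same way, $w(t)\ge1/2$ implies $t\notin E_m^{-1}(f)$.
\end{proof}

\subsection{Reading labels from a function}
\begin{proposition}\label{prop:read}
 There are a residual set $G\subset C(I)$ and continuous maps
 $\ve q^{1},\ve q^{-1}\colon G\times(J\setminus\Q)\to\Lambda^{\N}$ such that
 \[
  \hat Df(t)=R\bigl(\ve q^{1}(f,t)\bigr),\qquad
  \check Df(t)=R\bigl(\ve q^{-1}(f,t)\bigr).
 \]
\end{proposition}

\begin{proof}
 For $0<r\le1/n$, let $G_{n,r}$ be the open set of all $f$ such that
 \[
  \lvert S_f(t,u)-S_f(t,r)\rvert<1/n
  \quad\text{whenever $1/n\le t\le1-1/n$ and $r/2\le\lvert u\rvert\le r$}.
 \]
 The set $\bigcap_n\bigcup_rG_{n,r}$ contains $C^1(I)$, so it is a dense $G_\delta$.
 Removing from it the boundaries of the members of a countable base of $C(I)$,
 we obtain a residual set $G$ with a countable base of relatively clopen sets.
 Every open cover of $G$, or of $G\times(J\setminus\Q)$,
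 is therefore refined by a partition into clopen sets.

 In particular, there are locally constant functions $r_n\colon G\to(0,1/n]$
 with $f\in G_{n,r_n(f)}$. Put $c_n(f,t)=S_f\bigl(t,r_n(f)\bigr)$.
 For $t\in J$ and large $n$, both $S_f(t,u)$ and $S_f(t,-u)$ lie within $1/n$ of $c_n$
 on one half of the interval $(0,r_n)$. Omitting the arguments $f$ and $t$, we infer that
 \begin{equation}\label{eq:base}
  D_-\le A_-\le\liminf_n c_n\le\limsup_n c_n\le A^+\le D^+.
 \end{equation}

 Let $I_n=[2^{-n},2^{1-n}]$, and define
 \[
  v_{n,k}=\inf\Bigl\{c\Bigm|\lvert\{u\in I_n\mid S_f(t,u)>c\}\rvert
  \le\frac{\lvert I_n\rvert}{k+1}\Bigr\},\qquad
  v_{n,\infty}=\max_{u\in I_n}S_f(t,u).
 \]
 Define $-w_{n,k}$ and $-w_{n,\infty}$ by the same formulae with $-S_f(t,-u)$
 in place of $S_f(t,u)$.
 A uniform change of at most $\delta$ in the quotients changes these numbers
 by at most $\delta$, so they are continuous in $(f,t)$.
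 A measurable subset of $(0,\infty)$ has density $0$ at $0$ if and only if
 its relative measure in $I_n$ tends to $0$. Consequently
 \begin{equation}\label{eq:quantiles}
  \begin{aligned}
   D_-&=\liminf_n w_{n,\infty},&A_-&=\inf_{k\in\N}\liminf_n w_{n,k},\\
   D^+&=\limsup_n v_{n,\infty},&A^+&=\sup_{k\in\N}\limsup_n v_{n,k}.
  \end{aligned}
 \end{equation}
 For $k<n$, set
 \[
  p_n(2k-1)=\max\{c_n,v_{n,k}\},\qquad p_n(2k)=\min\{c_n,w_{n,k}\}.
 \]
 Define $p_n(2n-1)$ and $p_n(2n)$ likewise from $v_{n,\infty}$ and $w_{n,\infty}$,
 and let $p_n(k)=c_n$ for $k>2n$.
 By \eqref{eq:base} and \eqref{eq:quantiles}, the formulae defining $R$,
 applied to the real sequences $p_n$, give $\hat Df(t)$.
 Finally, using clopen partitions, approximate each of the continuous functions
 $p_n(1),\dots,p_n(2n+1)$ within $1/n$ by a locally constant rational-valued
 function $q_n^1(k)$, and put $q_n^1(k)=q_n^1(2n+1)$ for larger $k$.
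 This does not affect the four limits.
 The map $\ve q^{-1}$ is obtained by exchanging left and right.
\end{proof}

\subsection{Writing labels into a function}
We next prescribe the difference quotients at a point, one scale at a time.

\begin{definition}\label{definition:pattern}
 A \emph{pattern} of length $n\ge0$ is a list $s=(\tau;q_1,r_1;\dots;q_n,r_n)$
 consisting of a sign $\tau$, labels $q_j$, and positive numbers $r_j$ with $r_{j+1}<r_j/8$.
 Put
 \[
  L_j=j+\max_{i\le j}\max_k\lvert q_i(k)\rvert,\qquad
  \Delta_k=\Bigl[1-\frac1{2k-1},\,1-\frac1{2k}\Bigr].
 \]
 Let $\sigma_j$ be the continuous function on $[-2,2]$ such that
 \[
  \sigma_j(\pm v)=q_j(k)\quad(v\in\Delta_k),\qquad
  \sigma_j(\pm v)=\mp L_j\quad\Bigl(1+\frac1{2j}\le v\le2\Bigr),
 \]
 $\sigma_j(\pm1)=\lim_kq_j(k)$, and $\sigma_j$ is affine on the remaining intervals.

 If $n=0$, let $Z_s=C(I)\times I$. Otherwise let $Z_s$ be the set of all $(f,t)$
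 such that $2r_1<t<1-2r_1$ and, for $j=1,\dots,n$,
 \begin{itemize}
  \item[$(\alpha_j)$] $\lvert S_f(t,\tau u)-\sigma_j(u/r_j)\rvert<1/j$
   whenever $r_j/4\le\lvert u\rvert\le2r_j$;
  \item[$(\beta_j)$] $S_f(t,\tau u)<q_j(1)+1/j$ and $S_f(t,-\tau u)>q_j(1)-1/j$
   whenever $2r_{j+1}\le u\le r_j/4$.
 \end{itemize}
 In the last condition $(\beta_n)$, the range of $u$ is understood to be $0<u\le r_n/4$.
\end{definition}

The conditions other than $(\beta_n)$ define an open subset of $C(I)\times I$.
The function $f^*(t)=-f(1-t)$ satisfies $S_{f^*}(t,u)=S_f(1-t,-u)$.
This reflection exchanges the two signs, and also $\hat D$ and $\check D$,
so we shall assume that $\tau=1$ in the following three proofs.

\begin{lemma}\label{lem:stable}
 Let $F\subset\Int Z_s(f)$ and $W\subset I$ be disjoint compact sets.
 Then $F\subset\Int Z_s(g)$ for every $g$ that is sufficiently close to $f$
 and agrees with $f$ off $W$.
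\end{lemma}

\begin{proof}
 Take a compact neighbourhood $F'\subset Z_s(f)\setminus W$ of $F$
 and a positive number $d<\dist(F',W)$.
 For $t\in F'$, the quotients with $\lvert u\rvert<d$ are the same for $f$ and $g$.
 The remaining requirements are strict inequalities on compact sets of pairs $(t,u)$
 with $\lvert u\rvert\ge d$, and so survive a small perturbation.
\end{proof}

\begin{lemma}\label{lem:write}
 Let $(f,t_0)\in Z_s$, where $s$ has length $n$.
 Let $B$ be an open interval containing $t_0$, let $V$ be an open neighbourhood of $f$,
 and let $q$ be a label.
 Then there are a pattern $s'=(s;q,r)$, a function $g$ agreeing with $f$ off $B$,
 and an open set $V'$ with $g\in V'\subset V$, such that
 \[
  B\cap\Int Z_{s'}(\tilde g)\ne\emptyset\quad\text{for every $\tilde g\in V'\cap C^1(I)$}.
 \]
\end{lemma}

\begin{proof}
 Put $q_{n+1}=q$, $c=q(1)$, and $\gamma=1/(2n+2)$. For small $r>0$, define
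 \[
  g(t_0+u)=
  \begin{cases}
   f(t_0)+u\sigma_{n+1}(u/r)-\gamma\lvert u\rvert&\text{if $\lvert u\rvert\le2r$};\\
   f(t_0+u)&\text{if $\lvert u\rvert\ge3r$},
  \end{cases}
 \]
 and interpolate affinely on the two remaining intervals.
 Since $g\to f$ as $r\to0$, we can fix $r$ so that $g\in V$,
 $[t_0-3r,t_0+3r]\subset B$, and, if $n\ge1$, $r<r_n/12$.

 We claim that $(g,t_0)$ satisfies all the conditions for $s'$ that precede $(\beta_{n+1})$.
 Condition $(\alpha_{n+1})$ holds because $\gamma<1/(n+1)$.
 The quotients at $t_0$ with $\lvert u\rvert\ge3r$ are unchanged.
 This leaves only $(\beta_n)$ for $2r\le u\le3r$, if $n\ge1$.
 It holds at $u=3r$, and at $u=2r$ because
 $S_g(t_0,\pm2r)=\mp(L_{n+1}+\gamma)$.
 After multiplication by $u$ its inequalities are affine in $u$, so it holds in between.

 Let $\tilde g\in C^1(I)$, and let $t_1$ maximise $\tilde g(t)-ct$ on $[t_0-r/2,t_0+r/2]$.
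 On this interval $g(t)-ct$ is a constant minus $\gamma\lvert t-t_0\rvert$, whence
 $\lvert t_1-t_0\rvert\le2\lVert\tilde g-g\rVert/\gamma$.
 Thus, if $\tilde g$ lies in a sufficiently small neighbourhood $V'$ of $g$,
 then $\lvert t_1-t_0\rvert<r/4$ and $(\tilde g,t_1)$ satisfies the open conditions
 just verified. Moreover,
 \[
  S_{\tilde g}(t_1,u)\le c\le S_{\tilde g}(t_1,-u)\qquad(0<u\le r/4).
 \]
 By the uniform continuity of $\tilde g'$, the quotients $S_{\tilde g}(t,\pm u)$ tend to
 $S_{\tilde g}(t_1,\pm u)$ as $t\to t_1$, uniformly in these $u$.
 Hence all $t$ near $t_1$ satisfy $(\beta_{n+1})$ as well,
 and $t_1\in B\cap\Int Z_{s'}(\tilde g)$.
\end{proof}

\begin{lemma}\label{lem:limit}
 Let $s_n=(\tau;q_1,r_1;\dots;q_n,r_n)$, $n\in\N$, be patterns,
 each extending the preceding one.
 If $(f_n,t_n)\in Z_{s_n}$ and $(f_n,t_n)\to(f,t)$, then $\DD f(t)=\rho(\tau,\ve q)$.
\end{lemma}

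\begin{proof}
 The pair $(f,t)$ satisfies every $(\alpha_j)$, and every $(\beta_j)$ on
 $[2r_{j+1},r_j/4]$, with weak inequalities.
 For $3r_j/2\le u\le2r_j$ we have $S_f(t,u)\le1-j$ and $S_f(t,-u)\ge j-1$.
 Therefore $\check Df(t)=\kappa_0$.

 Write $R(\ve q)=(R_1,R_2,R_3,R_4)$.
 We have $S_f(t,u)\ge q_j(k)-1/j$ whenever $u/r_j\in\Delta_k\cap[1/4,1]$.
 These $u$ occupy a positive proportion of $(0,r_j)$ that depends only on $k$,
 so $D^+f(t)\ge R_4$ and $A^+f(t)\ge R_3$.
 On $[2r_{j+1},2r_j]$ we have $S_f(t,u)\le\max_kq_j(k)+1/j$, and so $D^+f(t)=R_4$.

 Now let $c>R_3$ and $k\in\N$. Choose $j_0\ge k$ so that $q_j(i)+1/j<c$
 for all $j\ge j_0$ and $i\le k$. The definition of $\sigma_j$ gives
 \[
  \{u\in(0,2r_{j_0}]\mid S_f(t,u)>c\}\subset
  \bigcup_{j\ge j_0}\Bigl[r_j-\frac{r_j}{2k},\,r_j+\frac{r_j}{2k}\Bigr].
 \]
 The $j$th interval meets $(0,r)$ only if $r_j<2r$,
 and the sum of these $r_j$ is at most $3r$.
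 The set $\{u>0\mid S_f(t,u)>c\}$ therefore has upper right density at most $3/k$ at $0$.
 As $k$ and $c$ are arbitrary, $A^+f(t)=R_3$.
 The same argument for $-S_f(t,-u)$ and the labels $-q_j$
 gives $D_-f(t)=R_1$ and $A_-f(t)=R_2$.
\end{proof}

\section{Flexible families and a key proposition}
\subsection{Definition of flexibility}
A \emph{coding} consists of a product $\Omega=\prod_{n\ge0}\Lambda_n$
of nonempty discrete spaces, a set $T$, a map $\rho\colon\Omega\to T$,
and an element $\kappa\in T$.
We call the elements of $\Omega$ \emph{codes}, their terms \emph{letters},
and their finite initial segments \emph{words}.
Two codings will be used.
The \emph{Dini coding} has $\Omega=\{1,-1\}\times\Lambda^{\N}$,
with $\rho$ and $\kappa$ as in Section~2.
The \emph{trivial coding} has a single code, with $T=\{0,1\}$, $\rho=1$, and $\kappa=0$.

A \emph{tree of states} is a rooted tree in which every edge from level $n$ to level $n+1$
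carries a letter $a\in\Lambda_n$; its end at level $n+1$ is called an
\emph{$a$-successor} of its other end.
We require every state at level $n$ to have at least one $a$-successor for each
$a\in\Lambda_n$, and call these the letters \emph{available} at the state.
Reading the letters from the root, which is at level $0$,
assigns a word to each state and a code to each infinite branch.

\begin{definition}\label{definition:flexible}
 Fix a coding. Let $X$ be a nonempty complete metric space whose elements are
 functions defined on $I$.
 A family $(\Psi_x)_{x\in X}$ of maps $\Psi_x\colon J\to T$ is \emph{flexible}
 if there are closed sets $E_i\subset X\times I$ for $i\in\N$, a tree of states,
 and sets $Z_s\subset X\times I$ indexed by the states,
 with $Z_s=X\times I$ for the root, such that the following hold.
 \begin{itemize}
  \item[(F1)] There are a residual set $G\subset X$ and continuous maps
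   $\ell_i\colon E_i\cap(G\times I)\to\Omega$ such that, for every $x\in G$,
   the sets $E_i(x)$ contain no rational number and
   \[
    \Psi_x(t)=\rho\bigl(\ell_i(x,t)\bigr)\ \text{ for $t\in E_i(x)$},\qquad
    \Psi_x=\kappa\ \text{ off $\textstyle\bigcup_iE_i(x)$}.
   \]
  \item[(F2)] Let $U$ be an open neighbourhood of $x\in X$.
   Let $W\subset J$ be the union of disjoint compact intervals $W_1,\dots,W_p$,
   and suppose that $E_{i_k}(x)$ contains neither endpoint of $W_k$ for $k=1,\dots,p$.
   Then there is a finite family $\B$ of disjoint open intervals in $W$
   with this property: for every open set $O$ meeting all members of $\B$,
   some $x'\in U$ agrees with $x$ off $W$ and satisfies
   $E_{i_k}(x')\cap W_k\subset O$ for all $k$.
  \item[(F3)] If $F\subset\Int Z_s(x)$ and $W\subset I$ are disjoint compact sets,
   then $F\subset\Int Z_s(x')$ for every $x'$ that is sufficiently close to $x$
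   and agrees with $x$ off $W$.
  \item[(F4)] Let $U$ be an open neighbourhood of $x\in X$.
   For $k=1,\dots,p$, let $B_k\subset Z_{s_k}(x)$ be disjoint open intervals
   and let $a_k$ be a letter available at $s_k$.
   Then there are $a_k$-successors $s_k'$ of $s_k$ and a nonempty open set $U^*\subset U$
   such that
   \[
    \{x'\in U^*\mid\text{$B_k\cap\Int Z_{s_k'}(x')\ne\emptyset$ for all $k$}\}
   \]
   is dense in $U^*$.
  \item[(F5)] If $(s_n)$ is a branch with code $\omega$,
   and $(x_n,t_n)\in Z_{s_n}$ converge to $(x,t)\in X\times J$,
   then $\Psi_x(t)=\rho(\omega)$.
 \end{itemize}
\end{definition}

Informally, (F1) reads a code at each exceptional point,
and (F2) moves the exceptional points into a prescribed open set.
The set $Z_s(x)$ consists of the points at which the word of $s$ has been written,
and (F4) writes one more letter in a way that withstands perturbation.

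\subsection{Flexibility of the derivatives}
\begin{proposition}\label{prop:D_flexible}
 The family $(\DD f)_{f\in C(I)}$ is flexible for the Dini coding.
\end{proposition}

\begin{proof}
 Let $(E_i)$ enumerate the sets $E_m^{\tau,\epsilon}$.
 The states are a root and the patterns. The pattern $(\tau)$ is the $\tau$-successor
 of the root, and the $q$-successors of a pattern $s$ are the patterns $(s;q,r)$.
 The sets $Z_s$ are those of Definition~\ref{definition:pattern}.

 On $E_m^{\tau,\epsilon}$ use the code $\bigl(\tau,\ve q^\tau(f,t)\bigr)$.
 Then (F1) follows from \eqref{eq:outside}, Lemma~\ref{lem:disjoint},
 and Proposition~\ref{prop:read}.
 Conditions (F3) and (F5) are Lemmas~\ref{lem:stable} and~\ref{lem:limit}.

 In (F4), nothing is required when $s_k$ is the root.
 For the other $k$, choose $t_k\in B_k$ and apply Lemma~\ref{lem:write} at these points
 in turn, each time starting from the function and the open set produced last.
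 By Lemma~\ref{lem:stable}, we can make the change in $B_k$ so small that
 every later $t_l$ remains in the interior of the corresponding section of $Z_{s_l}$.
 The last open set serves as $U^*$, since $C^1(I)$ is dense.

 To prove (F2), use upper semicontinuity to shrink $U$ and find $\delta>0$ so that,
 for all $g\in U$, no point of $E_{i_k}(g)$ is within $\delta$ of an endpoint of $W_k$.
 Divide each $W_k$ into intervals of length less than $\mu<\delta$,
 and let $\B$ consist of their interiors.
 Given $O$, choose a point of $O$ in each member of $\B$.
 Let $o_1<\dots<o_l$ be the points chosen in $W_k$, and let $E_{i_k}=E_m^{\tau,\epsilon}$.
 For $j<l$, take $o_j'\in(o_j,o_{j+1})$ with $[o_j',o_{j+1}]\subset O$. Put
 \[
  g(t)=f(o_j)+\tau\epsilon(m+1)(t-o_j)\quad\text{on $[o_j,o_j']$},
 \]
 and let $g$ return affinely to $f(o_{j+1})$ on $[o_j',o_{j+1}]$.
 Do this for all $k$, and put $g=f$ elsewhere.
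 As $\mu\to0$ we have $\lVert g-f\rVert\to0$ uniformly in the choices made,
 so $\mu$ can be fixed in advance to ensure that $g\in U$.
 Then $E_{i_k}(g)\cap W_k\subset O$ by \eqref{eq:steep} and the choice of $\delta$.
\end{proof}

\subsection{Flexibility of the model}
Let $M$ be the complete metric space of nondecreasing continuous surjections $I\to I$,
with the supremum metric. Its strictly increasing members form the dense $G_\delta$ set $H$.
A property is therefore typical in $M$ if and only if it is typical in $H$.

\begin{lemma}\label{lem:composition}
 Fix a coding and a map $\Theta\colon I\to T$.
 Suppose that there are compact sets $C_i\subset I\setminus\Q$ for $i\in\N$,
 a tree of states, and sets $\Gamma_s$, each equal to $I$ or contained in $J$,
 with $\Gamma_s=I$ for the root, such that:
 \begin{enumerate}
  \item $\Theta=\kappa$ off $\bigcup_iC_i$, and on each $C_i$ the map $\Theta$
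   is the composition of a continuous map into $\Omega$ with $\rho$;
  \item if $z\in\Gamma_s\setminus\{1\}$, $\delta>0$, and $a$ is available at $s$,
   then $\Gamma_{s'}$ meets $(z,z+\delta)$ for some $a$-successor $s'$ of $s$;
  \item if $(s_n)$ is a branch with code $\omega$, and $z_n\in\Gamma_{s_n}$ converge to $z$,
   then $\Theta(z)=\rho(\omega)$.
 \end{enumerate}
 Then $(\Theta\circ h)_{h\in M}$ is flexible.
\end{lemma}

\begin{proof}
 Put $E_i(h)=h^{-1}(C_i)$ and $Z_s(h)=h^{-1}(\Gamma_s)$.
 Each $C_i$ is nowhere dense and omits $0$ and $1$,
 so $\{h\mid h(t)\notin C_i\}$ is open and dense for every $t$.
 With (1), this gives (F1). Condition (F3) is immediate, and (F5) follows from (3).

 For (F2), divide each $W_k$ into intervals of length less than $\mu$,
 and let $\B$ consist of their interiors.
 Given $O$, choose a point of $O$ in each member of $\B$,
 and let $o_1<\dots<o_l$ be those in $W_k=[a,b]$.
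 Since $h(a),h(b)\notin C_{i_k}$ and $C_{i_k}$ is nowhere dense, there are numbers
 \[
  h(a)=v_0\le v_1\le\dots\le v_l=h(b)
 \]
 outside $C_{i_k}$ with $\lvert v_j-h(o_j)\rvert<\mu$ for $0<j<l$.
 Replace $h$ on $W_k$ by a function that passes affinely from $v_{j-1}$ to $v_j$
 on a small neighbourhood of $o_j$ in $O$, and is constant on each remaining interval.
 Doing this for every $k$ gives $h'\in M$ with $E_{i_k}(h')\cap W_k\subset O$.
 If $\mu$ is small enough, independently of $O$, then $h'\in U$.

 For (F4), choose $t_k\in B_k$, numbered so that $t_1<\dots<t_p$, and let $\delta>0$.
 The numbers $v_k=h(t_k)\in\Gamma_{s_k}$ are nondecreasing.
 If $v_k=1$, then $\Gamma_{s_k}=I$, so we may replace all such $v_k$
 by one number slightly less than $1$, preserving the order.
 Applying (2) for $k=p,p-1,\dots,1$, we find $a_k$-successors $s_k'$
 and points $z_k\in\Gamma_{s_k'}$ such that
 \[
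  0<z_1<\dots<z_p<1,\qquad\lvert z_k-h(t_k)\rvert<\delta.
 \]
 Take $h_1\in H$ within $\delta$ of $h$, and compose it with the piecewise affine
 homeomorphism sending each $h_1(t_k)$ to $z_k$.
 The result is within $3\delta$ of $h$. Hence, for small $\delta$, the open set
 \[
  U^*=\{h'\in U\mid\text{$h'(\inf B_k)<z_k<h'(\sup B_k)$ for all $k$}\}
 \]
 is nonempty. There are $\psi\in M$ arbitrarily close to the identity
 that equal $z_k$ near $z_k$ for every $k$.
 If $h'\in U^*$, then $\psi\circ h'$ equals $z_k$ on a subinterval of $B_k$.
 This proves the required density.
\end{proof}

\begin{proposition}\label{prop:Phi_flexible}
 The family $(\Phi\circ h)_{h\in M}$ is flexible for the Dini coding.
\end{proposition}

\begin{proof}
 We check the hypotheses of Lemma~\ref{lem:composition}.
 For $m\ge2$, let $C_m^\tau$ be the compact set of sums of factorial expansions
 whose digits $e_n$ have sign $\tau$ for all $n\ge m$.
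 In such an expansion $0<e_n<n-1$ infinitely often,
 so $n!$ times the sum is never an integer, and the sum is irrational.
 Since each digit is locally constant on the irrationals, these sets satisfy (1).

 The states are a root and the lists $s=(\tau;q_1,\nu_1;\dots;q_n,\nu_n)$, $n\ge0$,
 where $\nu_1<\dots<\nu_n$ are integers and $\nu_j$ exceeds both digits
 with sign $\tau$ and label $q_j$. Successors are defined as for patterns.
 Put $\Gamma_s=I$ for the root and for $n=0$.
 For $n\ge1$, let $K_s$ be the Cantor set of numbers whose $l$th digit has sign $\tau$
 and label $q_j$ whenever $\nu_j\le l<\nu_{j+1}$, with $\nu_{n+1}$ read as $\infty$.
 Let $\Gamma_s$ consist of the points of $K_s$ that are not isolated from the right in $K_s$.
 It is dense in $K_s$.

 Condition (2) is trivial at the root.
 Otherwise take a point of $K_s$ in $(z,z+\delta)$, or any irrational of $I$ there if $n=0$.
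 Replace its digits from a place $\nu$ onwards by digits with sign $\tau$
 and the required label $q$.
 This moves it by at most $1/(\nu-1)!$.
 So for large $\nu$ and $s'=(s;q,\nu)$, the set $K_{s'}$, and hence $\Gamma_{s'}$,
 meets $(z,z+\delta)$.

 In (3), the points $z_n$ eventually lie in $C_{\nu_1}^\tau$.
 Thus $z$ is irrational, and each digit of $z_n$ eventually equals that of $z$.
 From place $\nu_1$ on, the digits of $z$ have sign $\tau$ and labels $q_1,q_2,\dots$,
 each repeated finitely many times. Hence $\Phi(z)=\rho(\tau,\ve q)$.
\end{proof}

\subsection{Key Proposition}
\begin{proposition}[Key Proposition]\label{prop:key}
 Let $(\Psi_x)_{x\in X}$ and $(\Psi'_y)_{y\in Y}$ be flexible for the same coding,
 and let $\Ar\subset X$ be residual.
 Then for a typical $y\in Y$ there is $x\in\Ar$ with $\Psi_x=\Psi'_y$.
\end{proposition}

We postpone the proof to Section~5 and first draw the conclusions.

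\begin{corollary}\label{cor:transfer}
 Two families that are flexible for the same coding have the same typical properties.
 In particular, Theorem~\ref{theorem:main} holds.
\end{corollary}

\begin{proof}
 If $\Ar=\{x\mid\Psi_x\in\Sc\}$ is residual, the key proposition shows that
 $\{y\mid\Psi'_y\in\Sc\}$ is residual. The converse follows by exchanging $X$ and $Y$.
 Propositions~\ref{prop:D_flexible} and~\ref{prop:Phi_flexible} now give the main theorem.
\end{proof}

\subsection{Consequences of the main theorem}\label{subsec:consequences}
\begin{proof}[Deduction of Theorem~\ref{theorem:PS}]
 Let $N$ be the set on which $\Phi$ differs from $\kappa$ in one of the four coordinates
 corresponding to the ordinary Dini derivatives.
 Both endpoints of $I$ are knot points of a typical function,
 since conditions such as `$S_f(0,u)>m$ for some $u\in(0,1/m)$' are open and dense.
 By the main theorem, $N(f)$ and $h^{-1}(N)$ therefore have the same typical properties.
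 As a typical $\bigcup_nK_n$ omits $0$ and $1$, it suffices to show that
 the indicator functions of $h^{-1}(N)$ and of $\bigcup_nK_n$
 form flexible families for the trivial coding.
 In both cases we use the tree consisting of infinite branches, indexed by $m\in\N$,
 that share only the root.

 The set $N$ is the union over $m$ and $\tau$ of the compact subsets of $C_m^\tau$
 on which the labels $q_n$ of the digits satisfy
 either $\max q_n\le m$ for all $n\ge m$, or $\min q_n\ge-m$ for all $n\ge m$.
 It contains a Cantor set in every interval.
 Choose a sequence of Cantor subsets of $N$ with dense union,
 and along the $m$th branch let $\Gamma_s$ consist of the points of the $m$th set
 that are not isolated from the right.
 Then Lemma~\ref{lem:composition} applies to the indicator of $N$.

 Regard $\ve K\in\K^{\N}$ as the function $t\mapsto\{n\mid t\in K_n\}$.
 Put $E_m(\ve K)=K_m$, and $Z_s=E_m$ along the $m$th branch.
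 Conditions (F1), (F3), and (F5) are clear.
 For (F2), subdivide each $W_k$ finely, and replace $K_{i_k}\cap W_k$ by a finite set
 containing one point of $O$ from the interior of each piece that meets $K_{i_k}$.
 For (F4), choose $m$ so large that replacing $K_m$ by $I$ keeps $\ve K$ in $U$,
 and use the $m$th successor whenever $s_k$ is the root.
 The set $U^*$ of all $\ve K'\in U$ such that $Z_{s_k'}(\ve K')$ meets $B_k$ for every $k$
 is then nonempty and open. Thickening the terms of $\ve K'$ slightly gives the density.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
 By Corollary~\ref{cor:unique}, we need only prove the corresponding statements for $\Phi$.

 (1) Every value of $\Phi$ has the stated form.
 Given $\ve r$, take rationals $r_{n,1}\le\dots\le r_{n,4}$ with $r_{n,i}\to r_i$.
 Put $q_n(1)=r_{n,2}$, $q_n(n+1)=r_{n,1}$, $q_n(n+2)=r_{n,4}$,
 and $q_n(k)=r_{n,3}$ otherwise. Then $R(\ve q)=\ve r$.
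 After any initial block of digits we can, from a sufficiently late place on,
 use digits of a given sign with labels $q_1,q_2,\dots$,
 repeating each label until the next one becomes possible.
 At each of these places there are two choices.

 (2) On $C_m^\tau$, the condition $R_3<\infty$ reads
 $\exists c\in\N\ \forall k\ \exists n_0\ \forall n\ge n_0\ \ q_n(k)\le c$,
 and $R_2>-\infty$ is similar.
 So the set $N'$ that corresponds to $N_{\mathrm{ap}}(f)$ is $F_{\sigma\delta\sigma}$.

 Take an $F_{\sigma\delta\sigma}$ set $F\subset\{0,1\}^{\N}$ that is not
 $G_{\delta\sigma\delta}$ (see \cite[Theorem~22.4]{Kechris}).
 Write it as an increasing union of sets $F_m=\bigcap_jF_{m,j}$
 with $F_{m,j}$ of type $F_\sigma$, and let $(m_k,j_k)_{k\ge2}$ enumerate $\N^2$.
 There are clopen sets $O_{k,n}$ such that $\xi\notin F_{m_k,j_k}$ if and only if
 $\xi\in O_{k,n}$ for infinitely many $n$:
 write the complement as a decreasing intersection of open sets,
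 partition each into clopen sets, and list all the pieces.
 Put $q_n^\xi(1)=-n$, put $q_n^\xi(k)=m_k$ if $2\le k\le n$ and $\xi\in O_{k,n}$,
 and put $q_n^\xi(k)=0$ otherwise. Then
 \[
  R_2=-\infty,\qquad R_3=\sup\bigl(\{0\}\cup\{m\mid\xi\notin F_m\}\bigr).
 \]
 Each $q_n^\xi$ is locally constant in $\xi$ and takes finitely many values.
 Choose $\nu_1<\nu_2<\cdots$ with $\nu_n$ exceeding all digits
 that have one of these values as label.
 Let $z(\xi)$ have digits $0$ before place $\nu_1$, and the smaller even digit
 with label $q_n^\xi$ at the places in $[\nu_n,\nu_{n+1})$.
 Then $z$ is continuous and $z^{-1}(N')=F$, so $N'$ is not $G_{\delta\sigma\delta}$.
\end{proof}

\section{Proof of the key proposition}
Fix the objects of Definition~\ref{definition:flexible} for both families,
distinguishing them by superscripts $X$ and $Y$. Our task is to show that
\[
 \Sigma=\{y\in Y\mid\text{$\Psi'_y=\Psi_x$ for some $x\in\Ar$}\}
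\]
is residual.

\subsection{Banach-Mazur game}
In the Banach-Mazur game on $Y$, Players~I and~II take turns, Player~I first,
to choose the terms of a decreasing sequence of nonempty open sets.
Player~II wins when the intersection lies in $\Sigma$.

\begin{theorem}[\cite{Oxtoby}, {\cite[Theorem~8.33]{Kechris}}]\label{theorem:BM}
 The set $\Sigma$ is residual if and only if Player~II has a winning strategy.
\end{theorem}

\subsection{Introduction to the strategy}
Player~II will divide $I$ into finitely many cells.
Each cell is responsible for one exceptional set of one family,
and the code of that set is copied, letter by letter, into the other family.
When part of a cell is found to miss this set,
it is handed over to the next set in the list $E_1^X,E_1^Y,E_2^X,E_2^Y,\dots$.

\begin{definition}
 A \emph{position} consists of open sets $U\subset X$ and $V\subset Y$,
 points $x\in U$ and $y\in V$, and a division $\Pc$ of $I$ into finitely many
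 non-overlapping closed intervals with rational endpoints, called \emph{cells}.
 Each cell has a \emph{rank} in $\N$ and a state.

 A cell $P$ of rank $2i-1$ is an \emph{$X$-cell}.
 Its state $s$ belongs to the tree of $Y$,
 and we write $E_P=E_i^X$, $\ell_P=\ell_i^X$, and $Z_P=Z_s^Y$. We require that
 \begin{itemize}
  \item[(P1)] $E_P(x)\cap P\subset\Int Z_P(y)$;
  \item[(P2)] the code $\ell_P(\tilde x,t)$ begins with the word of $s$ whenever
   $\tilde x\in U\cap G^X$ and $t\in E_P(\tilde x)\cap P$.
 \end{itemize}
 A cell of rank $2i$ is a \emph{$Y$-cell}. The notation and requirements for it
 are obtained by exchanging $(X,x,U)$ with $(Y,y,V)$.

 The position is \emph{$X$-ready} if, for every $X$-cell $P$,
 the set $E_P(x)$ contains neither endpoint of $P$, and there is a letter $a_P$
 such that (P2) holds for the word of $s$ followed by $a_P$.
 We define \emph{$Y$-ready} positions symmetrically.
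\end{definition}

Note that (P1) and (P2) hold automatically when the state is the root.

\subsection{The inductive step}
\begin{proposition}\label{prop:step}
 Let $(U,V,x,y,\Pc)$ be an $X$-ready position.
 Then there is a nonempty open set $V^*\subset V$ with the following property.
 For every nonempty open $V^{**}\subset V^*$ and every $\delta>0$,
 there is a $Y$-ready position $(U,V',x',y',\Pc')$ such that $V'\subset V^{**}$,
 the division $\Pc'$ refines $\Pc$ and has cells shorter than $\delta$, and:
 \begin{enumerate}
  \item every new cell in an $X$-cell $P\in\Pc$ has the rank of $P$,
   and its state is a successor of that of $P$;
  \item every new cell $Q'$ in a $Y$-cell $Q\in\Pc$ is of one of two kinds:
   \begin{itemize}
    \item \emph{kept}: it has the rank and state of $Q$, and meets $E_Q(y')$;
    \item \emph{promoted}: its rank exceeds that of $Q$ by one, its state is the root,
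     and it misses $E_Q(\tilde y)$ for every $\tilde y\in V'$.
   \end{itemize}
 \end{enumerate}
 The same is true with the roles of $X$ and $Y$ exchanged.
\end{proposition}

\begin{proof}
 The last assertion will follow by symmetry.
 Throughout, $P$ ranges over the $X$-cells and $Q$ over the $Y$-cells of $\Pc$.

 \emph{Construction of $V^*$.}
 By (P1), we can choose a compact set $F_Q\subset Q\cap\Int Z_Q(x)$ that is a neighbourhood
 of $E_Q(y)\cap Q$ relative to $Q$.
 By upper semicontinuity, $y$ has an open neighbourhood $V_0\subset V$ such that
 \begin{equation}\label{eq:V0}
  E_Q(\tilde y)\cap Q\subset F_Q\quad\text{for all $Q$ and all $\tilde y\in V_0$}.
 \end{equation}
 By (P1) and readiness, $E_P(x)\cap P$ is covered by the interiors of finitely many
 disjoint compact intervals that lie in $P\cap\Int Z_P(y)$ and omit the endpoints of $P$.
 Their endpoints are not in $E_P(x)$.
 Let $W$ be the union of all these intervals for all $P$; it is disjoint from every $Y$-cell.
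 By upper semicontinuity and (F3), $x$ has an open neighbourhood $U_0\subset U$ such that
 every $\tilde x\in U_0$ agreeing with $x$ off $W$ satisfies
 \begin{equation}\label{eq:U0}
  E_P(\tilde x)\cap P\subset W\quad\text{and}\quad F_Q\subset\Int Z_Q(\tilde x)
  \quad\text{for all $P$ and $Q$}.
 \end{equation}

 Apply (F2) in $X$ to $x$, $U_0$, and these intervals,
 using $E_P$ for those contained in $P$. We obtain a family $\B$.
 Each $B\in\B$ lies in a unique $P$, and $B\subset Z_P(y)$.
 Apply (F4) in $Y$ to $y$, $V_0$, and $\B$,
 using the state of $P$ and the letter $a_P$ for $B\subset P$.
 We obtain successors $s_B$ and a nonempty open set $V^*\subset V_0$ such that,
 for a dense set of $y'\in V^*$, the open set
 \[
  O(y')=\bigcup_{B\in\B}\bigl(B\cap\Int Z_{s_B}^Y(y')\bigr)
 \]
 meets every member of $\B$.

 \emph{Construction of $y'$ and $x'$.}
 Let $V^{**}$ and $\delta$ be given, and pick $y_0\in V^{**}\cap G^Y$.
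 Consider the letter of $\ell_Q(y_0,t)$ that follows the word of the state of $Q$.
 It is locally constant on the compact set $E_Q(y_0)\cap Q$.
 We may thus divide $Q$, at rational points, into cells $Q'$ shorter than $\delta$
 so that it has a constant value $a_{Q'}$ on each $E_Q(y_0)\cap Q'$;
 if this set is empty, let $a_{Q'}$ be any available letter.
 There is an open neighbourhood $V_1\subset V^{**}$ of $y_0$ such that, for every $Q'$,
 \begin{itemize}
  \item[(a)] $E_Q(\tilde y)$ omits the endpoints of $Q'$ for all $\tilde y\in V_1$;
  \item[(b)] the letter in question of $\ell_Q(\tilde y,t)$ is $a_{Q'}$
   whenever $\tilde y\in V_1\cap G^Y$ and $t\in E_Q(\tilde y)\cap Q'$.
 \end{itemize}
 Indeed, (a) follows from upper semicontinuity, as $E_Q(y_0)$ contains no rationals.
 If (b) failed in every neighbourhood, a sequence of counterexamples would converge to
 some $(y_0,t)\in E_Q$ with $t\in Q'$, contradicting the continuity of $\ell_Q$.

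 Choose $y'\in V_1$ such that $O(y')$ meets every member of $\B$.
 The choice of $\B$ and \eqref{eq:U0} give $x'\in U_0$, agreeing with $x$ off $W$, such that
 \begin{equation}\label{eq:inside}
  E_P(x')\cap P\subset O(y')\quad\text{for all $P$}.
 \end{equation}

 \emph{Construction of $\Pc'$ and $V'$.}
 By \eqref{eq:inside}, the sets $E_P(x')\cap B$, for $B\in\B$ contained in $P$,
 partition $E_P(x')\cap P$ into finitely many compact sets.
 Divide $P$, at rational points, into cells shorter than $\delta$,
 each meeting at most one of them. All receive the rank of $P$.
 A cell meeting $E_P(x')\cap B$ receives the state $s_B$,
 and the others receive any $a_P$-successor of the state of $P$.
 These cells satisfy (P1) by \eqref{eq:inside},
 and (P2) because the old position was $X$-ready.

 Keep the cells $Q'$ that meet $E_Q(y')$ and promote the rest.
 By upper semicontinuity, $y'$ has an open neighbourhood $V'\subset V_1$
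 on which the requirement for the promoted cells holds.
 A kept cell satisfies (P1) because
 \[
  E_Q(y')\cap Q'\subset F_Q\subset\Int Z_Q(x')
 \]
 by \eqref{eq:V0} and \eqref{eq:U0}, and it inherits (P2) from $Q$.
 The kept cells are the only $Y$-cells of $\Pc'$,
 so (a) and (b) show that the new position is $Y$-ready.
\end{proof}

\subsection{The strategy}
Choose dense open sets $X_m\subset X$ and $Y_m\subset Y$ with
\[
 \bigcap_{m=1}^\infty X_m\subset\Ar\cap G^X,\qquad\bigcap_{m=1}^\infty Y_m\subset G^Y.
\]
Player~II starts from the following position: $U=X$, the set $V$ is the first move of Player~I,
the points $x\in U$ and $y\in V$ are arbitrary,
and the only cell is $I$, with rank $1$ and the root as its state.
It is $Y$-ready, since it has no $Y$-cells.

In the $m$th round, Player~II has a $Y$-ready position
whose set $V$ lies in the last move of Player~I, and proceeds as follows.
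\begin{itemize}
 \item Apply Proposition~\ref{prop:step} with $X$ and $Y$ exchanged, obtaining a set $U^*$.
  Use $\delta=1/m$ and a nonempty open set $U^{**}$ of diameter less than $1/m$
  with closure in $U^*\cap X_m$.
  This gives an $X$-ready position with the same $V$.
 \item Apply Proposition~\ref{prop:step} to this position, and play $V^*$.
 \item When Player~I has replied with $\tilde V\subset V^*$,
  use $\delta=1/m$ and a nonempty open set $V^{**}$ of diameter less than $1/m$
  with closure in $\tilde V\cap Y_m$.
  This gives the $Y$-ready position for the next round.
\end{itemize}

\subsection{Proof that the strategy is winning}
List all the positions that occur in a play as $(U_n,V_n,x_n,y_n,\Pc_n)$, $n\ge0$.
By completeness, $x_n$ and $y_n$ converge to points
\[
 x\in\Ar\cap G^X\cap\bigcap_nU_n,\qquad y\in G^Y\cap\bigcap_nV_n,
\]
and the intersection of the moves is $\{y\}$.

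\begin{proposition}
 We have $\Psi_x(t)=\Psi'_y(t)$ for every $t\in J$. Hence $y\in\Sigma$.
\end{proposition}

\begin{proof}
 If $t$ is rational, both sides equal $\kappa$ by (F1).
 Otherwise $t$ lies in a unique cell $P_n\in\Pc_n$ for each $n$.
 These cells decrease to $\{t\}$. Their ranks start at $1$ and change only by promotion.

 Suppose that the ranks are unbounded.
 Then a cell containing $t$ is promoted from every rank.
 Since $x\in U_n$ and $y\in V_n$ for all $n$,
 the point $t$ belongs to none of the sets $E_i^X(x)$ and $E_i^Y(y)$.
 Again both sides equal $\kappa$.

 Suppose now that the rank is eventually constant. By symmetry, let it be $2i-1$.
 When the cell first has this rank, its state is the root.
 From then on, it is alternately kept and given a successor state.
 Its states thus run through a branch $(s_k)_{k\ge0}$ of the tree of $Y$;
 let $\omega$ be the code of this branch.
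 For each $k$, let $n_k$ be the index at which the cell has just been kept with state $s_k$,
 and choose
 \[
  t_k\in E_i^X(x_{n_k})\cap P_{n_k}.
 \]
 Then $t_k\to t$, so $t\in E_i^X(x)$ because $E_i^X$ is closed.
 By (P2), the code $\ell_i^X(x,t)$ begins with the word of every $s_k$, and so equals $\omega$.
 Thus $\Psi_x(t)=\rho(\omega)$ by (F1).
 On the other hand, $(y_{n_k},t_k)\in Z_{s_k}^Y$ by (P1),
 and (F5) gives $\Psi'_y(t)=\rho(\omega)$.
\end{proof}

Player~II therefore wins every play, and $\Sigma$ is residual by Theorem~\ref{theorem:BM}.
The key proposition follows, and with it Theorem~\ref{theorem:main}.

\end{document}
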